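\documentclass[preprint,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{The number of amplified bands and growth rate peaks in boundary-forced
reactive flows with differential transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solutions of the dispersion relation have suggested that a
convectively unstable two-species flow, forced at its inlet, amplifies at most
two bands of frequencies and has at most two peaks in its spatial growth rate.
We settle both claims and solve the band problem for any number of species.
With $N$ species and arbitrary differential flow and diffusion, the largest
possible number of amplified bands is exactly $\lceil N^{2}/2\rceil$. If the
local kinetics is stable, it is exactly $\lfloor N^{2}/2\rfloor$. We construct
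convectively unstable media attaining these numbers for any distinct diffusion
coefficients. The count is at most linear in $N$ if the flow velocities are
equal and only one species diffuses differently. The two-peak claim is false:
an open set of oscillatory activator-inhibitor media has at least three
amplified peaks. We close with the consequences for experiments.
\end{abstract}
\maketitle

\section{Introduction}

An open reactive flow can form patterns through flow-distributed oscillations
(FDO)\cite{Kuznetsov,Andresen,Kaern}, through the differential flow instability
(DIFI)\cite{Rovinsky}, or through the Turing mechanism\cite{Turing}. When the
instability is convective, the reactor acts as an amplifier. A signal imposed at
the inlet grows or decays downstream at a rate that depends on its frequency.
This selectivity also governs which components of inlet noise can destroy a
stationary pattern.\cite{Kuptsov}

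McGraw and Menzinger\cite{MM} compared the three mechanisms by computing the
spatial growth rate for two model kinetics with two species. They concluded
that, for general differential transport, it has at most two peaks, one of
FDO/DIFI type and one of Turing type. From this they predicted that growing
waves occupy at most two ranges of frequency. Both conclusions rested on
numerical examples.

Later work on media with many species has addressed mainly whether an
instability exists. Villar-Sep\'ulveda and Champneys\cite{Villar} gave
conditions for Turing and wave instabilities without flow, and
Ref.~\cite{Design} shows how to design such instabilities. Hori and
Miyazako\cite{Hori} included differential flow, and used Hurwitz determinants
and semidefinite programming to locate the unstable wavenumbers of a given
medium. We know of no determination of how many frequency bands a flow can
amplify, and of no proof or disproof of the two-peak claim.

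Our aim is to answer these two questions. The upper bound on the number of
bands adapts a familiar device of matrix stability theory, the determinant of
the Lyapunov operator.\cite{HS,Saydy} In that setting Hershkowitz and
Schneider\cite{HS} showed that, under nonsingularity conditions, a line of
$N\times N$ matrices changes inertia at most $N^{2}$ times. The main task is to
show that the resulting bound can be reached. All the roots of the determinant
must be real, they must give disjoint bands of frequency, and the instability
must remain convective. We achieve this by writing the diffusion matrix in the
tridiagonal form of Schwarz.\cite{Schwarz}

We find that the prediction of two bands is correct, and is the case $N=2$ of a
sharp quadratic law. Three species can amplify five bands, and four can amplify
eight. The statement about peaks from which the prediction was drawn is not
correct in general. In the last part of the paper we construct a two-species
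oscillatory medium with three peaks. All results are analytical and concern the
linearized equations.

\section{Linear analysis of RDA equations with $N$ species}

Near a uniform fixed point, the reaction-diffusion-advection (RDA) equations are
\begin{equation}
\frac{\partial\mathbf{u}}{\partial t}
=J\mathbf{u}-V\frac{\partial\mathbf{u}}{\partial x}
+D\frac{\partial^{2}\mathbf{u}}{\partial x^{2}},\qquad x>0. \label{rda}
\end{equation}
The Jacobian $J$ is any real $N\times N$ matrix. The matrices
$D=\operatorname{diag}(D_{j})$ and $V=\operatorname{diag}(v_{j})$ have positive
diagonal entries. We call a matrix stable if all its eigenvalues have negative
real part. Solutions proportional to $e^{\lambda t+kx}$ obey the dispersion
relation
\begin{equation}
\det\left(M(k)-\lambda\right)=0,\qquad M(k)=Dk^{2}-Vk+J. \label{disp}
\end{equation}
We order its $2N$ roots so that $\re k_{1}\leq\dots\leq\re k_{2N}$, and call the
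first $N$ the lower roots. The ordered real parts are continuous in $\lambda$
and in the parameters. As $|\lambda|\rightarrow\infty$ with $\re\lambda\geq0$,
the roots are asymptotic to $\pm(\lambda/D_{j})^{1/2}$. Thus $N$ real parts tend
to $-\infty$ and $N$ tend to $+\infty$.

As in Ref.~\cite{MM}, the response to forcing at a real frequency $\omega$ is
built from the lower roots at $\lambda=i\omega$. Its spatial growth rate is
\begin{equation}
\sigma(\omega)=\re k_{N}(i\omega).
\end{equation}
This function is continuous and even, and tends to $-\infty$ at high frequency.
A \emph{band} is a connected component of $\{\omega\geq0:\sigma(\omega)>0\}$. A
\emph{peak} is a local maximum of $\sigma$ at some $\omega\geq0$.

To guarantee that our examples are convective, we require stability in an
exponentially weighted norm\cite{SS}:
\begin{equation}
\text{for some }\eta>0,\quad M(\eta+iq)\text{ is stable for all real }q.
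\label{conv}
\end{equation}
No root can then cross the line $\re k=\eta$ while $\re\lambda\geq0$. Hence
$\re k_{N}<\eta<\re k_{N+1}$ throughout that half-plane. The lower and upper
growth rate curves never meet, and absolute instability is excluded. Condition
(\ref{conv}) survives small changes of the parameters, because the Hermitian
part of $M(\eta+iq)$ is negative definite for large $|q|$. In each example we
also check that the lower solutions can match any inlet values, so that generic
forcing does grow at the rate $\sigma$.

\subsection{No differential transport}

Suppose first that $D$ and $V=v$ are scalars. Each eigenvalue $\Lambda_{j}$ of
$J$ then gives one lower root,
\[
k=\frac{v-\sqrt{v^{2}+4D(i\omega-\Lambda_{j})}}{2D}.
\]
Its real part decreases with $|\omega-\im\Lambda_{j}|$. There are thus at most
$N$ amplified intervals on the whole frequency axis, and by symmetry at most
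$\lceil N/2\rceil$ bands. For $N=2$ this is the single FDO band.

\subsection{The bands created by differential transport}

Our results for the general case are as follows.

1. \emph{There are at most $\lceil N^{2}/2\rceil$ bands. More generally, for any
real threshold $\mu$ the set $\{\omega\geq0:\sigma(\omega)>\mu\}$ has at most
$\lceil N^{2}/2\rceil$ components. If $J$ is stable, there are at most
$\lfloor N^{2}/2\rfloor$ bands.}

2. \emph{For every $N\geq2$ and any distinct $D_{1},\dots,D_{N}$, each of these
two bounds on the number of bands is attained on a nonempty open set of pairs
$(J,V)$ satisfying (\ref{conv}). The first is attained for any prescribed
velocity differences $v_{j}-v_{1}$, including zero.}

3. \emph{If $N\geq2$, the velocities are equal, and
$D_{1}\neq D_{2}=\dots=D_{N}$, then $\sigma$ vanishes at no more than $5(N-1)$
positive frequencies. This bounds the number of band edges at $\omega>0$.}

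4. \emph{For $N=2$ there is a nonempty open set of media satisfying
(\ref{conv}) with at least three peaks at which $\sigma>0$. Their kinetics is of
activator-inhibitor type and has an unstable focus. The set contains media with
and without differential flow.}

We prove the first three statements here and the fourth in
Sec.~\ref{three}.

\subsection{Upper bounds}

Fix a real $\mu$ and put $A=M(\mu+iq)$, with eigenvalues $\lambda_{j}$. The
Hermitian matrices form a real vector space of dimension $N^{2}$. Let
$\Delta_{\mu}(q)$ be the determinant of the map $H\mapsto-(AH+HA^{\dagger})$ on
this space, so that
\begin{equation}
\Delta_{\mu}(q)=\prod_{j,l=1}^{N}\left(-\lambda_{j}-\bar{\lambda}_{l}\right).
\label{lyap}
\end{equation}
The map is quadratic in $q$, with leading coefficient $H\mapsto DH+HD$. Hence
$\Delta_{\mu}$ is a real polynomial of degree $2N^{2}$, with leading coefficient
$\prod_{j,l}(D_{j}+D_{l})>0$. It is even, since reversing $q$ conjugates $A$.

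Suppose that at $q=q_{0}$ the matrix $A$ has $p$ distinct eigenvalues on the
imaginary axis, with eigenvectors $\mathbf{u}_{1},\dots,\mathbf{u}_{p}$. The
matrices $\mathbf{u}_{j}\mathbf{u}_{j}^{\dagger}$ are independent null vectors
of the map. In a basis that includes them, $p$ columns of the determinant are
divisible by $q-q_{0}$, so $q_{0}$ is a zero of order at least $p$. Therefore
(\ref{disp}) has at most $2N^{2}$ solutions $(k,\lambda)=(\mu+iq,i\omega)$ with
$q$ and $\omega$ real.

If $M(\mu)$ is stable, then $\Delta_{\mu}(0)>0$. Indeed, the factors of
(\ref{lyap}) with $j=l$ are positive, and the others form nonzero conjugate
pairs. As a polynomial of degree $N^{2}$ in $q^{2}$, $\Delta_{\mu}$ then has an
even number of positive zeros, counted with multiplicity. In this case there are
at most $4\lfloor N^{2}/2\rfloor$ solutions.

Now suppose that $\{\sigma>\mu\}$ has at least $B$ components on the whole
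frequency axis. Choose a point in each of $B$ components, and take $\mu'>\mu$
below the values of $\sigma$ at all these points. Then $\sigma=\mu'$ at least
twice in each component. The count at level $\mu'$ gives $B\leq N^{2}$. If
$\mu=0$ and $J=M(0)$ is stable, we take $\mu'$ so small that $M(\mu')$ is also
stable, and obtain $B\leq2\lfloor N^{2}/2\rfloor$. Since $\sigma$ is even, $B$
components on the whole axis correspond to $\lceil B/2\rceil$ on the half-axis.
This proves statement 1.

\subsection{Media that attain the bounds}

We first build a marginally stable medium with $N^{2}$ neutral modes. We then
perturb it so that each mode opens its own interval of amplified frequencies.

Let $\hat{D}=\operatorname{diag}(d_{j})$ have distinct positive entries. The
matrix $G_{jl}=1/(d_{j}+d_{l})$ is positive definite, being the Gram matrix of
the functions $e^{-d_{j}t}$ on $t>0$. Every entry of $G\hat{D}+\hat{D}G$ equals
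one. Consequently
\[
G^{1/2}\hat{D}G^{-1/2}=\tfrac{1}{2}\mathbf{b}\mathbf{b}^{T}+K,\qquad
\mathbf{b}=G^{-1/2}(1,\dots,1)^{T},
\]
where $K$ is real and antisymmetric. The vectors
$\mathbf{b},K\mathbf{b},\dots,K^{N-1}\mathbf{b}$ span $\mathbb{R}^{N}$.
Otherwise the orthogonal complement of their span would be an invariant subspace
on which the left side acts antisymmetrically, although its eigenvalues are
positive. Orthonormalizing these vectors makes $K$ tridiagonal. We thus obtain a
real invertible matrix $C$, continuous in $\hat{D}$, such that
\begin{equation}
S\equiv C\hat{D}C^{-1}=\gamma_{0}\mathbf{e}_{1}\mathbf{e}_{1}^{T}
+\sum_{j=1}^{N-1}\gamma_{j}K_{j},\qquad
K_{j}=\mathbf{e}_{j}\mathbf{e}_{j+1}^{T}-\mathbf{e}_{j+1}\mathbf{e}_{j}^{T},
\label{schwarz}
\end{equation}
with $\gamma_{0}>0$ and all $\gamma_{j}\neq0$. This is the Schwarz
form.\cite{Schwarz} We choose the kinetics
\begin{equation}
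\hat{J}=C^{-1}\Big(\sum_{j=1}^{N-1}j^{2}\gamma_{j}K_{j}\Big)C. \label{jac}
\end{equation}
Then
\begin{equation}
C(\hat{J}-q^{2}\hat{D})C^{-1}=-q^{2}\gamma_{0}\mathbf{e}_{1}\mathbf{e}_{1}^{T}
+\sum_{j=1}^{N-1}(j^{2}-q^{2})\gamma_{j}K_{j}. \label{chain}
\end{equation}
This matrix describes a chain that is damped only at its first site. Its $j$th
link breaks at $q=\pm j$.

A unit eigenvector $\mathbf{u}$ of (\ref{chain}) has
$\re\lambda=-q^{2}\gamma_{0}|u_{1}|^{2}\leq0$. In an unbroken chain $u_{1}=0$
forces $u_{2}=0$, then $u_{3}=0$, and so on. An unbroken damped chain is
therefore stable. An unbroken undamped chain is antisymmetric, and by the same
recursion its eigenvalues, which lie on the imaginary axis, are simple. It
follows that (\ref{chain}) is stable except at
$q=0,\pm1,\dots,\pm(N-1)$. At $q=0$ it has $N$ simple neutral eigenvalues. At
$q=\pm j$ it has $N-j$, which belong to the detached end of the chain. The total
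is
\begin{equation}
N+2\sum_{j=1}^{N-1}(N-j)=N^{2}.
\end{equation}
We label these modes $(q_{n},i\Omega_{n})$. For $N=2$ they are the Hopf and
Turing modes of a medium at both thresholds at once.

Our reference medium has $\hat{D}=D$, $J=\hat{J}$ and a common velocity $U$.
Each neutral mode continues to an analytic eigenvalue $\lambda_{n}(k)$ of $M(k)$
near $k=iq_{n}$. The flow only adds $-Uk$ to each eigenvalue. We can therefore
fix $U$ so large that the frequencies $\omega_{n}=\Omega_{n}-Uq_{n}$ are
distinct and
\begin{equation}
\re\lambda_{n}'(iq_{n})<0\ \text{ for all }n,\qquad
\min_{j}v_{j}>\max_{j}D_{j}+\|J\|. \label{fast}
\end{equation}
These inequalities persist for nearby media. The second makes the Hermitian part
of $M(1+iq)$ negative definite, so (\ref{conv}) holds with $\eta=1$. Integration
by parts also shows that $\int_{0}^{\infty}e^{-2x}|\mathbf{u}|^{2}dx$ decays
exponentially for solutions of (\ref{rda}) that vanish at the inlet. Thus
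transients wash out. In particular, no nonzero lower solution of real frequency
vanishes at $x=0$, so the $N$-dimensional space of lower solutions matches any
inlet values.

In the reference medium no root lies on $\re k=0$ when $\re\lambda>0$. Hence
$\re k_{N}<0$ there, and $\sigma\leq0$ by continuity. Equality is possible only
at the $\omega_{n}$. Choose one frequency between each two consecutive
$\omega_{n}$. At these separating frequencies $\sigma<0$, and this remains true
in all sufficiently nearby media.

Consider such a nearby medium. Call mode $n$ \emph{excited} if
$\re\lambda_{n}(iq)>0$ for some $q$ close to $q_{n}$. This positive value is
small. By (\ref{fast}), $\re\lambda_{n}(\mu+iq)$ decreases with $\mu$ at a rate
bounded away from zero in a fixed neighborhood of $iq_{n}$. It therefore
vanishes at a small $\mu>0$. This gives a root $k=\mu+iq$ at a real frequency
near $\omega_{n}$. It is a lower root because $\mu<\eta$, so $\sigma>0$ at that
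frequency. The separating frequencies ensure that different excited modes give
different components of $\{\sigma>0\}$.

Taking $J=\hat{J}+\varepsilon I$ with small $\varepsilon>0$ excites all $N^{2}$
modes and gives $\lceil N^{2}/2\rceil$ bands. Only finitely many strict
inequalities for $\sigma$ are involved, so the count persists on an open set. In
particular it persists for $V=UI+V_{0}/c$, with any fixed diagonal $V_{0}$ and
large $c$. The replacement $(V,J)\rightarrow(cV,c^{2}J)$ merely rescales $k$ by
$c$ and $\omega$ by $c^{2}$. It yields a medium with the velocity differences of
$V_{0}$.

For stable kinetics we make three successive perturbations of the reference
medium, each sufficiently small relative to the last.

First, we keep the actual diffusion matrix $D$ but construct $J=\hat{J}$ from
$\hat{D}=D+\varepsilon I$. Since
$J-q^{2}D=\hat{J}-q^{2}\hat{D}+\varepsilon q^{2}I$, every mode with
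$q_{n}\neq0$ is excited. The modes with $q_{n}=0$ remain neutral.

Second, we add differential flow by setting $V=UI+\theta\hat{D}^{2}$ with small
$\theta>0$. Let $\mathbf{u}$ be a unit eigenvector of the antisymmetric matrix
$C\hat{J}C^{-1}$, with eigenvalue $i\Omega$. First-order perturbation theory
gives $\lambda_{n}'(0)=-U-\theta\,\mathbf{u}^{\dagger}S^{2}\mathbf{u}$. By
(\ref{schwarz}), the antisymmetric part of $S^{2}$ is
$\gamma_{0}\gamma_{1}K_{1}$. The first row of the eigenvalue equation reads
$\gamma_{1}u_{2}=i\Omega u_{1}$. Hence
\begin{equation}
\re\lambda_{n}(iq)=2\theta\gamma_{0}\Omega|u_{1}|^{2}q+O(q^{2}).
\end{equation}
Since $u_{1}\neq0$, every such mode with $\Omega\neq0$ is now excited, at small
$q$ of the appropriate sign. These are DIFI modes. The eigenvalues of $\hat{J}$
are simple and symmetric about zero, so $\Omega=0$ occurs once for odd $N$ and
never for even $N$. Altogether at least $2\lfloor N^{2}/2\rfloor$ modes are
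excited.

Third, we subtract a small positive multiple of the identity from $J$. The
kinetics becomes stable while these modes remain excited. This gives
$\lfloor N^{2}/2\rfloor$ bands, again on an open set, and completes the proof of
statement 2.

\subsection{One species with a different diffusivity}

The construction used distinct diffusion coefficients. Statement 3 shows that
differential diffusion of a single species is not enough. Let all velocities
equal $U$, and let $D_{1}\neq D_{2}=\dots=D_{N}$. Let $a$ be the characteristic
polynomial of $J$, and $b$ that of $J$ with its first row and column deleted. As
in the root locus treatment of a single diffuser\cite{Miyazako}, the dispersion
relation involves only these two polynomials. For $k=iq$ and $\lambda=i\omega$
it reads
\[
a(z)+(D_{1}-D_{2})q^{2}b(z)=0,\qquad z=D_{2}q^{2}+i(\omega+Uq).
\]
Since $z+\bar{z}=2D_{2}q^{2}$, either $z$ is a common zero of $a$ and $b$, or
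\begin{equation}
\bar{z}=g(z)\equiv-z+\frac{2D_{2}}{D_{2}-D_{1}}\frac{a(z)}{b(z)}. \label{lens}
\end{equation}
Equations of this form arise in gravitational lensing. Khavinson and
Neumann\cite{KN} proved that $\bar{z}=g(z)$ has at most $5p-5$ solutions if $g$
is a rational function of degree $p>1$.

At infinity $g(z)\sim z(D_{2}+D_{1})/(D_{2}-D_{1})$. So $g$ has degree $N-j$,
where $j$ is the degree of the greatest common divisor of $a$ and $b$. If
$N-j>1$, there are at most $5(N-j)-5+j\leq5(N-1)$ possible values of $z$. If
$N-j=1$, then $g$ is linear with slope of modulus greater than one. Equation
(\ref{lens}) then has one solution, and there are at most $N\leq5(N-1)$ values.
Each $z$ determines $q$ up to sign, and thus at most two frequencies. So
$\sigma$ has at most $10(N-1)$ zeros, of which at most half are positive. This
proves statement 3.

\section{An oscillatory medium with three peaks}\label{three}

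For two species, statement 1 allows only two intervals above any given
threshold. It does not forbid three peaks if they lie at different heights. To
realize this possibility we take
\begin{equation}
D_{1,2}=1\mp\delta,\qquad v_{1}=v_{2}=U,\qquad
J=\begin{pmatrix}
\tau+2/\delta & -4/\delta^{2}-4(1+\beta)\\
1 & \tau-2/\delta
\end{pmatrix}. \label{model}
\end{equation}
The parameters will satisfy $\tau\approx1/2$, $U\approx2$, $\beta\approx0$ and
$0<\delta\ll1$. The first species is then an activator, and the second is a
faster diffusing inhibitor. The eigenvalues of $J$ are
$\tau\pm2i\sqrt{1+\beta}$, so the fixed point is an unstable focus.

\subsection{The dispersion relation in real form}

With $\nu=\delta^{2}$, the eigenvalues of $M(k)$ are
\begin{equation}
\lambda_{\pm}(k)=k^{2}-Uk+\tau\pm\sqrt{W},\qquad
W=\nu k^{4}-4k^{2}-4(1+\beta),
\end{equation}
where $\re\sqrt{W}\geq0$. For $k=\mu+iq$ define
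\[
\xi=\re k^{2}=\mu^{2}-q^{2},\qquad
h=(\im k^{2})^{2}=4\mu^{2}(\mu^{2}-\xi),\qquad
\rho=U\mu-\tau-\xi.
\]
Then $\re\lambda_{\pm}=-\rho\pm\re\sqrt{W}$. We remove the square root by
introducing
\begin{align}
P&=\big[\rho^{2}-(\re\sqrt{W})^{2}\big]\big[\rho^{2}+(\im\sqrt{W})^{2}\big]
=\rho^{4}-\rho^{2}\re W-\tfrac{1}{4}(\im W)^{2}\nonumber\\
&=\rho^{4}+4(\xi+1+\beta)\rho^{2}-\nu\rho^{2}(\xi^{2}-h)-h(2-\nu\xi)^{2}.
\label{P}
\end{align}
Wherever $\rho>0$ we have
\begin{equation}
P=-E\re\lambda_{+},\qquad
E=\big(\rho+\re\sqrt{W}\big)\big[\rho^{2}+(\im\sqrt{W})^{2}\big]>0.
\label{sign}
\end{equation}

We now introduce variables $r,m$ and parameters $w,\ell$ by
\[
\rho=1+r,\qquad\mu=\tfrac{1}{2}+m,\qquad U=2+w,\qquad
\tau=\tfrac{1}{2}+\tfrac{1}{2}w-\ell,
\]
so that $\xi=-\frac{1}{2}-r+2m+wm+\ell$. Then $P$ is a polynomial in $r$, $m$
and the parameters $(\beta,\ell,w,\nu)$, of degree four in $r$. When the four
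parameters vanish,
\[
h=\tfrac{3}{4}+r+(2+4r)m+4rm^{2}+4m^{4},
\]
and (\ref{P}) reduces to
\begin{equation}
P=r^{4}+8mr^{2}-16m^{2}r-16m^{4}. \label{P0}
\end{equation}
The value $\nu=0$ serves only as an expansion point for this polynomial. The
media we obtain will have $\nu>0$.

\subsection{Choice of parameters}

At $m=0$, (\ref{P0}) has a fourfold root, which we now unfold.\footnote{Unfolding
a fourfold root gives the swallowtail of singularity theory. For its use in
describing unstable wavenumbers in rotating convection, see
Ref.~\cite{Kirillov}.} Consider the coefficients of the six monomials
$1,r,r^{2},r^{3},m,mr$ in the shifted polynomial $P(r_{0}+r,m_{0}+m)$. They are
functions of $(\beta,\ell,w,\nu,r_{0},m_{0})$, and by (\ref{P0}) they all vanish
at the origin. The derivatives of the shifted polynomial there are
\begin{gather*}
\partial_{\beta}P=4\rho^{2},\qquad
\partial_{\ell}P=4\rho^{2}+16\mu^{2},\qquad
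\partial_{w}P=m\,\partial_{\ell}P,\qquad
\partial_{\nu}P=4\xi h-\rho^{2}(\xi^{2}-h),\\
\partial_{r_{0}}P=4r^{3}+16mr-16m^{2},\qquad
\partial_{m_{0}}P=8r^{2}-32mr-64m^{3}.
\end{gather*}
Reading off the six coefficients gives the matrix
\begin{equation}
\begin{array}{c|rrrrrr}
 & 1 & r & r^{2} & r^{3} & m & mr\\ \hline
\beta & 4 & 8 & 4 & 0 & 0 & 0\\
\ell & 8 & 8 & 4 & 0 & 16 & 0\\
w & 0 & 0 & 0 & 0 & 8 & 8\\
\nu & -1 & -4 & -9/2 & -2 & 6 & 8\\
r_{0} & 0 & 0 & 0 & 4 & 0 & 16\\
m_{0} & 0 & 0 & 8 & 0 & 0 & -32
\end{array}
\label{table}
\end{equation}
Suppose a linear combination of the rows vanishes in every column except
possibly $r^{3}$. The columns $1$ and $r$ give $\beta=3\nu/4$ and
$\ell=-\nu/4$. The columns $m$, $r^{2}$ and $mr$ then give in turn $w=-\nu/4$,
$m_{0}=5\nu/16$ and $r_{0}=\nu/4$. The remaining entry, in column $r^{3}$, is
$-\nu$. Hence (\ref{table}) is invertible.

By the inverse function theorem, for every small $\varepsilon>0$ we can give the
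six coefficients the values
\begin{equation}
400\varepsilon^{4},\quad-440\varepsilon^{3},\quad401\varepsilon^{2},\quad
-40\varepsilon,\quad8\varepsilon^{2},\quad0. \label{target}
\end{equation}
All six unknowns are then $O(\varepsilon)$. The calculation just made gives
$\nu=40\varepsilon+O(\varepsilon^{2})$. This is positive, so the parameters
define a physical medium (\ref{model}).

By (\ref{P0}), the coefficients of $r^{4}$, $mr^{2}$ and $m^{2}$ in the shifted
polynomial are $1+O(\varepsilon)$, $8+O(\varepsilon)$ and $O(\varepsilon)$.
Every monomial $r^{i}m^{j}$ not yet accounted for has $i+2j\geq5$. Therefore
\begin{equation}
\varepsilon^{-4}P\big(r_{0}+\varepsilon X,\;m_{0}+\tfrac{1}{8}\varepsilon^{2}Y\big)
=(X^{2}+1)\big(f(X)+Y\big)+O(\varepsilon), \label{scaled}
\end{equation}
where
\begin{equation}
f(X)=\frac{X^{4}-40X^{3}+401X^{2}-440X+400}{X^{2}+1}
=(X-20)^{2}-\frac{400X}{X^{2}+1}.
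\end{equation}
The remainder in (\ref{scaled}) is a polynomial of bounded degree, at most four
in $X$, whose coefficients are all $O(\varepsilon)$.

The derivative $f'=2(X-20)+400(X^{2}-1)/(X^{2}+1)^{2}$ takes the values
\begin{equation}
\begin{array}{c|cccccc}
X & -3 & -2 & 0 & 2 & 3 & 20\\ \hline
f' & -14 & 4 & -440 & 12 & -2 & >0
\end{array}
\label{signs}
\end{equation}
Thus $f$ has a local minimum in each of $(-3,-2)$, $(0,2)$ and $(3,20)$. We will
also use the bound $|f-(X-20)^{2}|\leq200$.

\subsection{Identification of the peaks}

It remains to show that the medium is convective and that these minima give
peaks of $\sigma$. We work in the strip of the $k$ plane where
$\mu=\frac{1}{2}+m_{0}+\varepsilon^{2}Y/8$ with $|Y|\leq1000$. There
$\rho=q^{2}+\frac{1}{4}+O(\varepsilon)>0$, so (\ref{sign}) applies.

Let $\re k=\eta$ be the edge $Y=1000$. Since $f+1000\geq800$, the leading term
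of (\ref{scaled}) on this edge is a strictly positive monic quartic in $X$. It
stays positive under small changes of its coefficients. Thus $P>0$ for all $q$,
and (\ref{conv}) holds.

Any root of real frequency in the strip has $P=0$. For $|X|\geq60$ we have
$f+Y\geq(X-20)^{2}-1200\geq400$, so for small $\varepsilon$ all such roots have
$|X|<60$. On the rectangle $|X|\leq60$, $|Y|\leq10^{4}$, the expression
(\ref{scaled}) increases strictly with $Y$ and changes sign. Its zero set is
therefore a graph $Y=-f_{\varepsilon}(X)$. By the implicit function theorem
$f_{\varepsilon}$ is analytic, and it tends uniformly to $f$ together with its
derivative.

On this graph $q^{2}=\mu^{2}-\xi=\frac{3}{4}+O(\varepsilon)$. It thus consists
of a smooth arc $k(X)$ near $k_{0}=(1-i\sqrt{3})/2$, together with the conjugate
arc. At the expansion point $\sqrt{W(k_{0})}=1+i\sqrt{3}$. Hence $\lambda_{+}$
is analytic near the arc, and
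\[
\lambda_{+}(k(X))=i\omega(X),\qquad
\omega(X)=\tfrac{3\sqrt{3}}{2}+O(\varepsilon).
\]
The other eigenvalue has real part $-2\rho<0$, and the conjugate arc carries
negative frequencies.

The function $\omega(X)$ is strictly monotonic. To see this, note that $(r,m)$
are regular coordinates in the $k$ plane where $q\neq0$, so $dk/dX\neq0$. Also
$\partial P/\partial m\neq0$ on the arc, so (\ref{sign}) gives
$\lambda_{+}'\neq0$. Therefore $i\,d\omega/dX=\lambda_{+}'\,dk/dX\neq0$.

Now let $-3\leq X\leq20$. Here $|f|\leq729$, so $k(X)$ lies inside the strip. It
is a lower root, since $\re k(X)<\eta$. A lower root with the same frequency and
a larger real part would also lie in the strip, and hence on the same arc. The
monotonicity of $\omega(X)$ excludes this. We conclude that
\begin{equation}
\sigma(\omega(X))=\tfrac{1}{2}+m_{0}
-\tfrac{1}{8}\varepsilon^{2}f_{\varepsilon}(X),\qquad-3\leq X\leq20.
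\end{equation}
For small $\varepsilon$ the derivative $f_{\varepsilon}'$ has the signs shown in
(\ref{signs}). So $\sigma$ has three strict local maxima at distinct positive
frequencies, each with $\sigma\approx1/2$. All three lie on a single analytic
branch of the dispersion relation.

This branch is excited by generic inlet forcing. To check this, let
$\re\lambda\geq0$ and suppose that a lower solution $\mathbf{u}(x)$ vanishes at
$x=0$. Each of its components is annihilated by
$(\partial_{x}-k_{1})(\partial_{x}-k_{2})$, so (\ref{rda}) gives
$[D(k_{1}+k_{2})-U]\mathbf{u}'(0)=0$. Since $D_{1}\neq D_{2}$, one component of
$\mathbf{u}'(0)$ is zero, and that component of $\mathbf{u}$ vanishes
identically. The other then vanishes too, because $J_{12}J_{21}\neq0$. The lower
solutions therefore match any inlet values uniquely.

Finally, fix $\varepsilon$. Each peak exceeds the values of $\sigma$ at the ends
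of a small interval around it, and these three intervals can be chosen disjoint.
These inequalities, the positivity of the peaks and (\ref{conv}) all persist
under small changes of $J$, $D$ and $V$. Such changes include those that
introduce differential flow. This proves statement 4.

\section{Conclusions and experimental implications}

We have found the largest number of frequency bands that a reactive flow of $N$
species can amplify. It is $\lceil N^{2}/2\rceil$ in general and
$\lfloor N^{2}/2\rfloor$ for stable kinetics, compared with at most
$\lceil N/2\rceil$ without differential transport. For two species this proves
the prediction of Ref.~\cite{MM} for all kinetics and all transport ratios. The
number of peaks does not obey the same limit. A peak therefore cannot always be
identified as the unique FDO/DIFI peak or the unique Turing peak.

These results suggest a test that needs no kinetic model. If a sweep of weak
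inlet forcing reveals $B$ separate bands, any description of the form
(\ref{rda}) requires at least $\sqrt{2B-1}$ species, and by statement 2 this
inference cannot be improved. Three bands rule out a two-variable model, whereas
three peaks do not. In moving-boundary experiments the velocities are equal. If
binding to a gel slows one species and the others diffuse alike, the linear bound
of statement 3 applies as well.

We have not determined the largest possible number of peaks, nor whether the
bound of statement 3 is sharp. The Jacobians (\ref{jac}) and (\ref{model}) were
constructed for the purpose and are not taken from known reactions. The three
peaks of Sec.~\ref{three} are also shallow and closely spaced, so a numerical
survey could easily miss them. Resolving them in the laboratory would require
fine control of both the kinetics and the flow.

\end{document}
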